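\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\F}{\mathbb{F}}\newcommand{\R}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\Sel}{\mathrm{Sel}}\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\ord}{\mathrm{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newtheorem{thm}{Theorem}[section]\newtheorem{prop}[thm]{Proposition}\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{The Shafarevich--Tate groups of the Sylvester curves away from $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ be $4$, $5$ or $7$. We prove that every elliptic curve over $\Q$ with $j$-invariant $0$ has infinitely many cubic twists, indexed by primes, which have analytic rank zero and whose Shafarevich--Tate group contains $(\Z/m\Z)^2$. For the curves $E_n:x^3+y^3=n$, we prove that $4$ divides $|\Sha(E_p)|$ for infinitely many primes $p$, and that $25$ divides $|\Sha(E_{p^2})|$ for infinitely many primes $p$.
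\end{abstract}
\maketitle

\section{Introduction}

This paper is about the Shafarevich--Tate groups which arise in the cube sum problem. For $k,n\in\Q^\times$, consider the elliptic curves
\[A_k:\ y^2=x^3+k,\qquad E_n:\ x^3+y^3=nz^3 .\]
The curve $A_k$ depends only on $k$ modulo sixth powers, it is $3$-isogenous to $A_{-27k}$, and its cubic twists are the curves $A_{kD^2}$. We have $E_n\simeq A_{-432n^2}$.

Sylvester showed that $p$ and $p^2$ are not sums of two rational cubes when $p\equiv2,5\bmod 9$ is an odd prime. The conjecture named after him asserts that every prime $p\equiv4,7,8\bmod9$ is such a sum. Dasgupta and Voight \cite{DV} proved it for $p\equiv4,7\bmod 9$ when $3$ is not a cube modulo $p$. For these primes, Hu, Shu and Yin \cite{HSY} proved the $3$-part of the Birch and Swinnerton-Dyer (BSD) formula for $|\Sha(E_p)|\cdot|\Sha(E_{3p^2})|$. The conjecture is now a theorem of Yin and of Burungale and Tian, see \cite{BT2}. The full BSD formula for these curves was proved in analytic rank zero by Burungale and Flach \cite{BF}, and has been announced in analytic rank one in \cite{OA}.

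The BSD formula identifies $|\Sha|$ with a normalized $L$-value, but it does not tell us which primes divide this number. The prime $3$ can be studied by descent: $\Sha(E_p)[3]=0$ for $p\not\equiv1\bmod9$, while Cassels \cite{Cas64} showed that the $3$-part is unbounded among curves with $j=0$. Other primes appear in numerical tables such as \cite{ZK}. Kezuka and Li \cite{KL} related the $2$-part for certain curves $E_{2p}$ and $E_{2p^2}$ to the class group of $\Q(\sqrt[3]{p})$. As far as we know, no prime $\ell\neq3$ was known to divide $|\Sha(E_p)|$ or $|\Sha(E_{p^2})|$ for infinitely many primes $p$, and no prime $\ell\ge5$ was known to divide $|\Sha(E_n)|$ for infinitely many cube-free $n$.

Call a set of primes \emph{large} if, for every $\varepsilon>0$, it has at least $X^{2/3-\varepsilon}$ elements below $X$ once $X$ is sufficiently big. Our main results are the following.

\begin{thm}\label{main1}
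In each row of the table, and for each listed class modulo $9$, there is a large set of primes $p$ in that class for which $L(1,E)\ne0$ and the finite group $\Sha(E)$ contains $(\Z/m\Z)^2$.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 &$E$&$p\bmod 9$&$m$\\ \hline
{\rm(a)}&$E_p$&$2,\ 5$&$2$\\
{\rm(b)}&$E_{p^2}$&$2,\ 5$&$2$\\
{\rm(c)}&$E_{p^2}$&$2,\ 5$&$5$\\
{\rm(d)}&$E_{(5p)^2}$&$2$&$7$\\
{\rm(e)}&$E_{(11p)^2}$&$5$&$4$\\ \hline
\end{tabular}
\end{center}
\end{thm}

\begin{thm}\label{main2}
Let $k$ be a nonzero integer and let $m\in\{4,5,7\}$. There exist a positive integer $D$ and a large set of primes $p$ for which $E=A_{kD^2p^4}$ satisfies $L(1,E)\neq0$ and the finite group $\Sha(E)$ contains $(\Z/m\Z)^2$.
\end{thm}

Both theorems are unconditional, and \cite{OA} is not used. The curves have no rational isogeny of degree $2$, $5$ or $7$, so these classes are not accessible to the usual descent by isogeny.

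These results fall short of the main open questions about the Sylvester curves. We do not prove that $|\Sha(E_p)|$ is unbounded. We obtain nothing for the curves of rank one, and nothing about which primes $p\equiv1\bmod9$ are cube sums.

We now outline the proof. For $m=4,5,7$, a reciprocity law shows that $A_k[m]\simeq A_{k'}[m]$ whenever $kk'$ lies in a certain class modulo sixth powers. Thus a twist by $p^4$ is congruent to a twist by $p^2$. The second curve has an explicit point $P$ when $p$ is, up to a fixed factor, a value of a suitable binary cubic form. By imposing congruences on the variables, we make $P$ divisible by $m$ locally at the relevant primes but indivisible over $\Q$. Its Kummer class then lies in the $m$-Selmer group of the first curve. A $3$-descent shows that the first curve has rank zero, so the class survives in $\Sha$.

Transferring points along a congruence is the idea of visibility, due to Cremona and Mazur \cite{CM}. The congruences modulo $5$ and $7$ are known, see Cremona and Freitas \cite{CF}; we include a proof which also covers $m=4$. The primes are supplied by a theorem of Heath-Brown and Moroz \cite{HBM}. Prime values of binary cubic forms were used by Jha, Majumdar and Sury \cite{JMS} to produce primes which are cube sums.

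Section \ref{cong} establishes the congruences. In Section \ref{points} we construct the points and study their local and global divisibility. Section \ref{descent} contains the $3$-descents. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sha}.

\section{Congruences between sextic twists}\label{cong}

Let $K=\Q(\omega)$ with $\omega^2+\omega+1=0$, and let $\CO_K=\Z[\omega]$. We write $\leg{\cdot}{\pi}_j$ for the $j$-th power residue symbol of $K$. Put
\[a_4=-16,\qquad a_5=5^5,\qquad a_7=-7 .\]

\begin{lem}\label{rec}
Let $m\in\{4,5,7\}$, and let $\pi\equiv1\bmod 3$ be an element of $\CO_K$ whose norm is a prime $s\nmid 6m$. Then
\[\pi/\bar\pi\equiv\leg{a_m}{\pi}_6\pmod{m\CO_K}.\]
\end{lem}

\begin{proof}
Modulo sixth powers we have $a_m=b^3c^2$, where $(b,c)=(-1,4)$, $(5,5)$, $(-7,49)$ for $m=4,5,7$. So the right hand side is $\leg{b}{s}\leg{c}{\pi}_3$. Put $z=\pi/\bar\pi$. We use quadratic and cubic reciprocity.

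Let $m=4$. Write $\pi=\zeta(1+2y)$ with $\zeta^3=1$ and $y\in\CO_K$, so that $\zeta=\leg{\pi}{2}_3=\leg{2}{\pi}_3$. Since $(1+2\bar y)^2\equiv1\bmod4$, we get
\[z\equiv\zeta^2(1+2y)(1+2\bar y)=\zeta^2s\equiv\leg{4}{\pi}_3\leg{-1}{s}\pmod 4 .\]

Let $m=5$. In $\F_{25}$ we have $\bar\pi=\pi^5$, so $z=\pi^{-4}=\pi^{12}\pi^8$. Here $\pi^{12}=s^2=\leg{5}{s}$ and $\pi^8=\leg{\pi}{5}_3=\leg{5}{\pi}_3$.

Let $m=7$, and let $\lambda\equiv1\bmod3$ be either prime factor of $7$. In $\CO_K/\lambda$ we have $z=z^3z^{-2}$, where $z^3=s^3=\leg{-7}{s}$ and
\[z^{-2}=\leg{\bar\pi}{\lambda}_3\leg{\pi}{\lambda}_3^{-1}=\leg{\pi}{\bar\lambda}_3^{-1}\leg{\pi}{\lambda}_3^{-1}=\leg{49}{\pi}_3.\qedhere\]
\end{proof}

\begin{prop}\label{congruence}
Let $m\in\{4,5,7\}$ and $k,k'\in\Q^\times$. If $16kk'\in a_m\Q^{\times6}$, then $A_k[m]\simeq A_{k'}[m]$ as $\Gal(\overline\Q/\Q)$-modules. In particular, for $n\in\Q^\times$,
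\begin{equation}\label{partner}
E_{n^2}[m]\simeq A_{-432a_mn^2}[m].
\end{equation}
\end{prop}

\begin{proof}
Let $\CO_K$ act by $[\omega](x,y)=(\omega x,y)$. Then $A_k[m]$ is free of rank one over $\CO_K/m$. By \cite[Chapter II, Example 10.6]{Sil94}, for almost all $\pi$ as in Lemma \ref{rec} the Frobenius at $\pi$ acts on it by
\[\psi_k(\pi)=\leg{4k}{\pi}_6^{-1}\pi.\]
The lemma gives $\psi_k(\pi)\psi_{k'}(\pi)\equiv\pi\bar\pi$, that is,
\[\psi_{k'}(\pi)\equiv\overline{\psi_k(\pi)}\pmod m.\]

Let $W$ be the set of $\CO_K$-antilinear maps $A_k[m]\to A_{k'}[m]$. It is free of rank one over $\CO_K/m$, and its generators are bijections. By the last congruence and Chebotarev's theorem, $\Gal(\overline\Q/K)$ acts trivially on $W$. Hence $\Gal(K/\Q)$ acts on $W$, and the action is semilinear. As $3\nmid m$, the ring $\CO_K/m$ is an \'etale quadratic algebra over the local ring $\Z/m\Z$. By Galois descent, $W$ has an invariant generator, which is the required isomorphism.

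The isomorphism (\ref{partner}) follows because $16\cdot432^2=12^6$.
\end{proof}

\section{Local divisibility and non-divisibility of points}\label{points}

Throughout this section $m\in\{2,4,5,7\}$, and $\ell$ is the prime dividing $m$.

\subsection{Points from binary cubic forms}
Let
\[f(u,v)=u^3+b_1u^2v+b_2uv^2+b_3v^3\]
be an irreducible form with integer coefficients and discriminant $\Delta$. Its Hessian
\[H=(b_1^2-3b_2)u^2+(b_1b_2-9b_3)uv+(b_2^2-3b_1b_3)v^2\]
and its cubic covariant $G\in\Z[u,v]$ satisfy the classical syzygy $G^2=4H^3-27\Delta f^2$. Therefore, if $f(u,v)=nd^3$ with $nd\neq0$, then
\begin{equation}\label{P}
P=\left(\frac{4H(u,v)}{d^2},\ \frac{4G(u,v)}{d^3}\right)
\end{equation}
is a point on $A_{-432\Delta n^2}$. By a root of $f$ we mean a root of $f(u,1)$. At a root $\theta$ we have $H(\theta,1)=f_u(\theta,1)^2\neq0$.

\begin{lem}\label{aux}
Let $c$ be a positive integer and $B=A_{-432\Delta c^2}$. There are infinitely many primes $s\nmid6\Delta c$ for which some $(u_s,v_s)\in\F_s^2$ satisfies
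\[f(u_s,v_s)=c,\qquad \bigl(4H(u_s,v_s),4G(u_s,v_s)\bigr)\notin\ell B(\F_s).\]
\end{lem}

\begin{proof}
Take any prime $s>13$ which does not divide $6\Delta c$ and splits completely in $\Q(B[\ell])$. Then $B(\F_s)/\ell B(\F_s)\ne0$.

Let $C$ be the smooth plane cubic $f(u,v)=cz^3$ over $\F_s$. By Hasse's bound it has more than $6$ rational points. The function $4H/z^2$ has double poles at the three points with $z=0$, and no other poles. So the morphism $(4H/z^2,4G/z^3):C\to B$ has degree $3$. After we choose an origin in $C(\F_s)$, it is a $3$-isogeny followed by a translation.

Since $\ell\ne3$, the induced map $C(\F_s)\to B(\F_s)/\ell B(\F_s)$ is surjective, with fibres of equal size. Hence at least half of the points of $C(\F_s)$ have nonzero image, and one of these has $z\neq0$.
\end{proof}

\subsection{Prime values}
We use the following consequence of the asymptotic formula of Heath-Brown and Moroz.

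\begin{thm}[{\cite[Theorems 1 and 2]{HBM}}]\label{hbm}
Let $f$ be an irreducible integral binary cubic form. Let $u_0,v_0\in\Z$ and let $M',h$ be positive integers. Suppose that
\[g(x,y)=h^{-1}f(u_0+M'x,\,v_0+M'y)\]
has integer coefficients and that no prime divides all its values. Then, for $\varepsilon>0$ and $Y$ sufficiently big, $g(x,y)$ is a positive prime for at least $Y^{2-\varepsilon}$ pairs $(x,y)\in\Z^2$ with $|x|,|y|\le Y$.
\end{thm}

\begin{prop}\label{prime}
Let $\Sigma$ be a finite set of primes such that $f$ has a root in $\Z_q$ for each $q\in\Sigma$. Let $c$ be a positive integer all of whose prime factors lie in $\Sigma$. Let $M\geq1$ and $(r,M)=1$. Suppose that, for each prime $q\mid M$ outside $\Sigma$, the congruence
\begin{equation}\label{sol}
f(u,v)\equiv cr\pmod{q^{\ord_qM}}
\end{equation}
is soluble. Then there is a large set of primes $p\equiv r\bmod M$, with $p\nmid6m\Delta c$, for which $A=A_{-432\Delta c^2p^2}$ has a rational point $P$ such that
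\begin{enumerate}
\item[1.] $P\in mA(\Q_q)$ for every $q\in\Sigma$;
\item[2.] $P\notin\ell A(\Q)$.
\end{enumerate}
\end{prop}

\begin{proof}
After multiplying $M$ by the primes of $\Sigma$ and lifting $r$, we may assume that every prime of $\Sigma$ divides $M$. Fix $s\nmid M$ and $(u_s,v_s)$ as in Lemma \ref{aux}. Put $d=\prod_{q\in\Sigma}q^N$, where $N$ is a big integer.

Let $q\in\Sigma$, let $\theta_q\in\Z_q$ be a root of $f$, and put $e_q=\ord_qH(\theta_q,1)$. The root is simple. So for big $N$ there is $u_q\in\Z_q$ with $f(u_q,1)=cd^3r$, and $u_q\to\theta_q$ as $N\to\infty$. Fix $N$ such that, for all $q\in\Sigma$,
\[\ord_qH(u_q,1)=e_q,\qquad 2N\ge e_q+10 .\]

Put $M'=cd^3Ms$. Choose $(u_0,v_0)\in\Z^2$ which is congruent, modulo the $q$-part of $M'$, to
\begin{itemize}
\item $(u_q,1)$, if $q\in\Sigma$;
\item $d$ times a solution of (\ref{sol}), if $q\mid M$ and $q\notin\Sigma$;
\item $d\cdot(u_s,v_s)$, if $q=s$.
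\end{itemize}
Then $g(x,y)=f(u_0+M'x,v_0+M'y)/(cd^3)$ has integer coefficients, and
\[g\equiv r\bmod M,\qquad g\equiv1\bmod s\]
identically. Modulo a prime not dividing $M'$, we can arrange that $(u_0+M'x,v_0+M'y)\equiv(1,0)$, and $f(1,0)=1$. So no prime divides all the values of $g$, and Theorem \ref{hbm} applies.

Let $p=g(x,y)$ be prime, and put $(u,v)=(u_0+M'x,v_0+M'y)$, so that $f(u,v)=cd^3p$. A common prime factor of $u$ and $v$ would lie in $\Sigma$, where $v$ is a unit. Hence $u$ and $v$ are coprime. By \cite{BS}, a cubic Thue equation whose right hand side has $t$ distinct prime factors has $O(3^t)$ coprime solutions. So each $p$ arises a bounded number of times. Since $g(x,y)=O(Y^3)$ for $|x|,|y|\le Y$, these primes form a large set. We discard those dividing $6m\Delta c$.

Let $P$ be the point (\ref{P}) with $n=cp$. As $p\equiv1\bmod s$, the curve $A$ reduces modulo $s$ to $B$, and $P$ reduces to the point in Lemma \ref{aux}. This proves the second assertion.

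Let $q\in\Sigma$. We have $(u,v)\equiv(u_q,1)\bmod q^{3N}$, so $\ord_qH(u,v)=e_q$ and
\[\ord_qx(P)\le 2+e_q-2N\le-8.\]
The equation of $A$ is integral. For $j\geq2$, the formal logarithm identifies the subgroup of points with $\ord_qx\le-2j$ with $q^j\Z_q$, by \cite[Chapter IV, Theorem 6.4]{Sil09}. Since $q^4\Z_q\subset mq^2\Z_q$, the first assertion follows.
\end{proof}

\section{The $3$-descents}\label{descent}

\subsection{The cube sum curves}
The following result goes back to Sylvester and Selmer. We recall the proof.

\begin{lem}\label{sylv}
Let $p\equiv2,5\bmod9$ be an odd prime. Let $n$ be $p$, $p^2$, or $(pq)^2$ with $q$ a prime such that $pq\equiv1\bmod9$. Then $\Sel_{3^\infty}(E_n/\Q)$ is finite.
\end{lem}

\begin{proof}
The $\sqrt{-3}$-Selmer group of $E_n$ over $K$ consists of the classes $\alpha\in K^\times/K^{\times3}$ for which
\[\alpha x^3+\alpha^{-1}y^3=nz^3\]
is everywhere locally soluble \cite{Cas59}. It contains $n$. Let $\alpha$ be any element of it.

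At a prime not dividing $n$, the valuation of $\alpha$ is divisible by $3$, for otherwise the three coefficients have distinct valuations modulo $3$. The prime factors of $n$ are inert in $K$. After multiplying $\alpha$ by a power of $n$, we may therefore assume that $\alpha=\omega^iq^j$ with $0\le i,j\le2$, where the factor $q^j$ is absent if $n$ is $p$ or $p^2$.

Solubility at $p$ forces $\alpha$ to be a cube in $\F_{p^2}$. Every element of $\F_p$ is a cube, whereas $\omega$ is not, since $9\nmid p^2-1$. Hence $i=0$.

If $n=(pq)^2$ and $j\neq0$, then the curve is isomorphic over $\Q_3$ to $2x^3+5y^3=z^3$. This equation has no primitive solution modulo $9$. By the chord construction it has no point over $\Q_3(\omega)$ either. Hence $j=0$.

So the Selmer group has order $3$. Since $E_n[\sqrt{-3}]\subset E_n(K)$, it follows that $E_n(K)$ is finite and $\Sha(E_n/K)[3^\infty]=0$. The lemma follows.
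\end{proof}

\subsection{The other cubic twist families}
Let $k_0\in\Q^\times$ be such that neither $k_0$ nor $-3k_0$ is a square. For $b\in\Q^\times$, let $\chi_b$ be the character of $\Q(\sqrt b)$. For a positive integer $c$, put $E(c)=A_{k_0/c^2}$. Let $\phi:E(c)\to A_{-27k_0/c^2}$ be the $3$-isogeny and $\phi'$ its dual. Their kernels
\[V=\F_3(\chi_{k_0}),\qquad V'=\F_3(\chi_{-3k_0})\]
do not depend on $c$. Denote the two Selmer groups by
\[S(c)\subset H^1(\Q,V),\qquad S'(c)\subset H^1(\Q,V').\]
Their local conditions are orthogonal complements under local Tate duality.

\begin{prop}\label{kill}
Let $f$ be as in Section \ref{points}, and suppose that $\chi_\Delta\ne\chi_{k_0},\chi_{-3k_0}$. Let $M$ be a positive multiple of $72\Delta$ which is divisible by every prime at which $k_0$ is not a unit.
\begin{enumerate}
\item[1.] There is a squarefree $c$ with $S(c)=S'(c)=0$ such that every prime $q\mid c$ is congruent to $2$ modulo $3$, is a cube in $(\Z/M\Z)^\times$, and admits a root of $f$ in $\Z_q$.
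\item[2.] For this $c$, let $p\equiv1\bmod3$ be a prime which is a cube in $(\Z/M\Z)^\times$ and satisfies $\chi_{k_0}(p)=-1$. Then $\Sel_{3^\infty}(E(cp)/\Q)$ is finite.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the prime factors of $c$ are as in the first assertion, and let $q\nmid Mc$ be a prime which is a cube modulo $M$. Then $q$ is a cube in $\Q_w$ for every prime $w\mid Mc$. So the local conditions for $c$ and $cq$ agree at these primes. At the primes not dividing $Mcq$ both conditions are unramified, and at infinity the cohomology vanishes. Thus the local conditions differ only at $q$.

For $p$ as in the second assertion, the Frobenius at $p$ acts by $-1$ on both $V$ and $V'$. So their local cohomology at $p$ vanishes, and $S(cp)=S(c)$, $S'(cp)=S'(c)$. If both groups are zero, so is the $3$-Selmer group of $E(cp)$. Hence the second assertion follows from the first.

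For the first assertion we start from $c=1$ and lower $\dim S(c)+\dim S'(c)$ one prime at a time. The situation is symmetric in $\phi$ and $\phi'$, so assume that $0\ne\xi\in S(c)$. Put $F=\Q(\sqrt{k_0},\sqrt{-3},\sqrt\Delta)$. The restriction of $\xi$ to $F$ is nonzero, and cuts out a cubic extension $F_1/F$. Let $F_2$ be the compositum of $F$, the splitting field of $f$, and the maximal subfield of $\Q(\mu_M)$ of exponent $3$.

The group $\Gal(F/\Q)$ acts on $\Gal(F_1/F)$ through $\chi_{k_0}$. It acts on $\Gal(F_2/F)$ through $\chi_\Delta$ and the trivial character. So $F_1$ and $F_2$ are linearly disjoint over $F$. Let $\gamma$ generate $\Gal(F_1F_2/F_2)$. In a Sylow $2$-subgroup of $\Gal(F_1F_2/\Q)$, choose an involution $\tau$ with $\chi_{k_0}(\tau)=1$ and $\chi_{-3}(\tau)=-1$. Let $q\nmid Mc$ be a prime with Frobenius $\tau\gamma$.

This Frobenius has order $2$ on $F_2$. Therefore $q$ is a cube modulo $M$ and $f$ has a root in $\Z_q$. Moreover $q\equiv2\bmod3$, and $k_0$ is a square in $\Q_q$. The space $H^1(\Q_q,V)$ is one-dimensional and unramified, and $\xi$ maps to a generator of it, since $\xi(\tau)=0$ and $\xi(\gamma)\neq0$.

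The local condition at $q$ for $S(c)$ is the whole of $H^1(\Q_q,V)$. On the other hand, $A_{-27k_0/(cq)^2}$ has reduction type IV${}^*$ at $q$, and its Tamagawa number is $1$ because $-27k_0$ is not a square in $\Q_q$. Its group of $\Q_q$-points is thus pro-$q$, and the local condition at $q$ for $S(cq)$ is zero. Hence $\dim S(cq)=\dim S(c)-1$.

Finally, let $\xi'\in S'(cq)$. Its local pairings with $\xi$ vanish at all places other than $q$, and hence at $q$ by global reciprocity. So $\xi'$ is trivial at $q$, and $S'(cq)\subset S'(c)$. This completes the induction.
\end{proof}

\section{The Shafarevich--Tate groups}\label{sha}

We use the following known results.

\begin{thm}\label{known}
Let $E$ be an elliptic curve over $\Q$ with complex multiplication such that $\Sel_{3^\infty}(E/\Q)$ is finite. Then $L(1,E)\neq0$ by \cite{BT1}. Hence $\Sha(E)$ is finite by \cite{Rub}, and it is isomorphic to $T\times T$ for some group $T$ by \cite{Cas62}.
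\end{thm}

\begin{prop}\label{visible}
Let $m$, $\Sigma$, $p$, $A$ and $P$ be as in Proposition \ref{prime}, with $\ell\in\Sigma$. Let $E$ be an elliptic curve over $\Q$ with $j$-invariant $0$ such that
\begin{enumerate}
\item[1.] $E[m]\simeq A[m]$ as Galois modules;
\item[2.] $\Sel_{3^\infty}(E/\Q)$ is finite;
\item[3.] if $m$ is even, then $E(\Q_q)[2]=0$ for each prime $q\notin\Sigma$ at which $E$ or $A$ has bad reduction.
\end{enumerate}
Then $L(1,E)\neq0$, and the finite group $\Sha(E)$ contains $(\Z/m\Z)^2$.
\end{prop}

\begin{proof}
The curve $A$ has reduction type IV at $p$, so $A(\Q)[m]=0$ and hence $E(\Q)[m]=0$. Since $P\notin\ell A(\Q)$, its Kummer class
\[\xi\in H^1(\Q,A[m])\simeq H^1(\Q,E[m])\]
has exact order $m$. We check that $\xi\in\Sel_m(E/\Q)$.

At $q\in\Sigma$ the class $\xi$ is trivial, by Proposition \ref{prime}. It is also trivial at infinity, because $A(\R)$ is connected.

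Let $q\notin\Sigma$, so that $q\nmid m$. If both curves have good reduction at $q$, then both Kummer images equal the unramified subgroup. Otherwise one of the curves has additive reduction at $q$. Its group of $\Q_q$-points has a pro-$q$ subgroup of index at most $4$, and so has no element of order $5$ or $7$. Together with conditions 1 and 3, this shows that $A(\Q_q)[m]=0$ in all cases. As $q\nmid m$, we get $A(\Q_q)/mA(\Q_q)=0$, so $\xi$ is trivial at $q$.

By condition 2 the group $E(\Q)$ is finite, and therefore $E(\Q)/mE(\Q)=0$. Hence $\Sel_m(E/\Q)\simeq\Sha(E)[m]$, and $\Sha(E)$ has an element of order $m$. The proposition now follows from Theorem \ref{known}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We apply Proposition \ref{prime} with $M=9$, with $r$ the required class, and with the following data.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 &$m$&$f(u,1)$&$\Delta$&$\Sigma$&$c$&$\Delta c^2$\\ \hline
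(a)&$2$&$u^3-u^2+u+2$&$-139$&$\{2,3,139\}$&$139$&$(-139)^3$\\
(b)&$2$&$u^3-u^2+u+2$&$-139$&$\{2,3,139\}$&$556$&$139^3a_4$\\
(c)&$5$&$u^3+3u+1$&$-135$&$\{5\}$&$25$&$-27a_5$\\
(d)&$7$&$u^3+u^2+2u+3$&$-175$&$\{7\}$&$1$&$5^2a_7$\\
(e)&$4$&$u^3-u^2+4u+2$&$-484$&$\{2\}$&$2$&$11^2a_4$\\ \hline
\end{tabular}
\end{center}
None of these polynomials has an integer root, so they are irreducible. They have the following simple roots modulo the primes of $\Sigma$, which lift by Hensel's lemma:
\[\text{(a), (b): } 0\bmod2,\ 1\bmod3,\ 80\bmod139;\qquad \text{(c): }1\bmod5;\qquad\text{(d): }4\bmod7;\qquad\text{(e): }1\bmod2 .\]
Condition (\ref{sol}) is empty in (a) and (b). In the other rows it holds because, modulo $9$,
\[\text{(c): } f(1,1)\equiv25\cdot2,\ \ f(-1,0)\equiv25\cdot5;\qquad\text{(d): }f(-1,-1)\equiv2;\qquad\text{(e): }f(1,0)\equiv2\cdot5 .\]

It remains to verify the three conditions of Proposition \ref{visible}. For the first, recall that quadratic twisting does not change the $2$-torsion, and that a $3$-isogeny does not change the $m$-torsion. In (a), $A$ is a quadratic twist of $E_p$. In (b), it is a quadratic twist of $A_{-432a_4p^2}$. In (c), it is $3$-isogenous to $A_{-432a_5p^2}$. In (d) and (e), it equals $A_{-432a_7(5p)^2}$ and $A_{-432a_4(11p)^2}$ respectively. So the first condition holds in (a) directly, and in the other rows by (\ref{partner}).

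The second condition is Lemma \ref{sylv}. For the third, note that $E_n(\Q_q)[2]\neq0$ if and only if $2n^2$ is a cube in $\Q_q$. In (a) and (b), the only prime to consider is $p$. In (e), the primes are $p$, $11$ and $3$. At $p$ and $11$, the valuation of $2n^2$ is not divisible by $3$. At $3$ in row (e), we have $2n^2\equiv2\bmod9$, which is not a cube.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $-3k$ is a square, then the cubic twists of $A_k$ are the curves $E_n$, and the theorem follows from rows (c), (d) and (e) of Theorem \ref{main1}. If $k$ is a square, it follows from the same rows by the $3$-isogeny. So assume that neither $k$ nor $-3k$ is a square.

We first choose the form. Put $\delta=-3a_mk$. For integers $\alpha,\beta$, let $\nu=\alpha^2+3\delta\beta^2$ and
\[f(u,1)=u^3-3\nu u-2\alpha\nu,\qquad\text{so that}\qquad\Delta=(18\nu\beta)^2\delta .\]
Choose a prime $q_0\nmid6\delta$ modulo which $-3\delta$ is a square. By the Chinese remainder theorem we may choose $(\alpha,\beta)$ such that $q_0\nmid\alpha\beta$ and $\ord_{q_0}\nu=1$, and such that $(\alpha,\beta)$ is as close as we like to $(1,0)$ at the primes $2$, $3$ and $\ell$. Then $f$ is Eisenstein at $q_0$. At $2$, $3$ and $\ell$, the polynomial $f(u,1)$ is close to $(u-2)(u+1)^2$, and so has a root near $2$.

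The form $f$ also has a root in $\Z_q$ for each $q\ge5$ with $\ord_q\Delta$ odd. Indeed, a cubic extension of $\Q_q$ is unramified or tamely totally ramified, so its discriminant has even valuation.

Put $k_0=-432a_m/\Delta\in k\Q^{\times2}$ and $M=72|\Delta|$. Since neither $a_m$ nor $-3a_m$ is a square, we have $\chi_\Delta\neq\chi_{k_0},\chi_{-3k_0}$. Let $c$ be given by Proposition \ref{kill}. Let $\Sigma$ consist of $2$, $3$, $\ell$, the prime factors of $c$, and the primes at which $\Delta$ has odd valuation.

The characters $\chi_{k_0}$ and $\chi_{-3}$ are distinct and nontrivial, and their conductors divide $M$. So there is $w$ prime to $M$ with $w\equiv1\bmod3$ and $\chi_{k_0}(w)=-1$. Put $r=w^3$. Then $cr$ is a cube modulo $M$, and (\ref{sol}) is soluble with $v=0$. Proposition \ref{prime} gives a large set of primes $p\equiv r\bmod M$, together with points on $A=A_{-432\Delta c^2p^2}$.

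Put $E=E(cp)=A_{k_0/(cp)^2}$. Modulo sixth powers, $k_0/(cp)^2$ equals $kD^2p^4$ for a positive integer $D$ independent of $p$. We check the conditions of Proposition \ref{visible}. The first follows from Proposition \ref{congruence}, because
\[16\cdot\frac{k_0}{(cp)^2}\cdot(-432\Delta c^2p^2)=12^6a_m .\]
The second follows from Proposition \ref{kill}.

For the third, let $m=4$ and $q\notin\Sigma$, so that $q\geq5$. The constant terms of $E$ and $A$ have opposite valuations at $q$, and these valuations are even. If either curve has bad reduction at $q$, the valuations are not divisible by $6$, and hence not by $3$. Then $k_0/(cp)^2$ is not a cube in $\Q_q$, so $E(\Q_q)[2]=0$. This completes the proof.
\end{proof}

\begin{thebibliography}{Cas64}

\bibitem[BS]{BS} E. Bombieri and W. M. Schmidt. On Thue's equation. {\em Invent. Math.} 88 (1987), 69--81.

\bibitem[BF]{BF} A. Burungale and M. Flach. The conjecture of Birch and Swinnerton-Dyer for certain elliptic curves with complex multiplication. {\em Camb. J. Math.} 12 (2024).

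\bibitem[BT1]{BT1} A. Burungale and Y. Tian. A rank zero $p$-converse to a theorem of Gross--Zagier, Kolyvagin and Rubin. {\em Ann. of Math.} 203 (2026).

\bibitem[BT2]{BT2} A. Burungale and Y. Tian. A proof of Sylvester's conjecture. arXiv:2609.14893.

\bibitem[Cas59]{Cas59} J. W. S. Cassels. Arithmetic on curves of genus 1. I. On a conjecture of Selmer. {\em J. Reine Angew. Math.} 202 (1959), 52--99.

\bibitem[Cas62]{Cas62} J. W. S. Cassels. Arithmetic on curves of genus 1. IV. Proof of the Hauptvermutung. {\em J. Reine Angew. Math.} 211 (1962), 95--112.

\bibitem[Cas64]{Cas64} J. W. S. Cassels. Arithmetic on curves of genus 1. VI. The Tate--\v Safarevi\v c group can be arbitrarily large. {\em J. Reine Angew. Math.} 214/215 (1964), 65--70.

\bibitem[CF]{CF} J. Cremona and N. Freitas. Global methods for the symplectic type of congruences between elliptic curves. {\em Rev. Mat. Iberoam.} 38 (2022), 1--32.

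\bibitem[CM]{CM} J. Cremona and B. Mazur. Visualizing elements in the Shafarevich--Tate group. {\em Experiment. Math.} 9 (2000), 13--28.

\bibitem[DV]{DV} S. Dasgupta and J. Voight. Sylvester's problem and mock Heegner points. arXiv:1707.05874.

\bibitem[HBM]{HBM} D. R. Heath-Brown and B. Z. Moroz. On the representation of primes by cubic polynomials in two variables. {\em Proc. London Math. Soc.} 88 (2004), 289--312.

\bibitem[HSY]{HSY} Y. Hu, J. Shu and H. Yin. An explicit Gross--Zagier formula related to the Sylvester conjecture. {\em Trans. Amer. Math. Soc.} 372 (2019).

\bibitem[JMS]{JMS} S. Jha, D. Majumdar and B. Sury. Binary cubic forms and rational cube sum problem. Preprint, 2023.

\bibitem[KL]{KL} Y. Kezuka and Y. Li. A classical family of elliptic curves having rank one and the $2$-primary part of their Tate--Shafarevich group non-trivial. {\em Doc. Math.} 25 (2020).

\bibitem[OA]{OA} OpenAI. Exact Birch--Swinnerton-Dyer formula from low Selmer corank. Preprint, 2026, github.com/openai/math.

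\bibitem[Rub]{Rub} K. Rubin. Tate--Shafarevich groups and $L$-functions of elliptic curves with complex multiplication. {\em Invent. Math.} 89 (1987), 527--559.

\bibitem[Sil94]{Sil94} J. H. Silverman. {\em Advanced topics in the arithmetic of elliptic curves}. Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem[Sil09]{Sil09} J. H. Silverman. {\em The arithmetic of elliptic curves}, second edition. Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem[ZK]{ZK} D. Zagier and G. Kramarz. Numerical investigations related to the $L$-series of certain elliptic curves. {\em J. Indian Math. Soc.} 52 (1987), 51--69.

\end{thebibliography}
\end{document}
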